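\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\tv}[1]{{\left\Vert #1 \right\Vert_{\mathrm{TV}}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\V}{\mathcal V}
\newcommand{\Be}{\mathrm B}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Rem}[Thm]{Remark}

\title{Steady state and mixing of two jamming run-and-tumble particles\\ by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hahn's theorems on the invariant measure and the relaxation rate of two run-and-tumble particles that attract each other and cannot cross. Reversing time turns their distance into the running maximum of an integral of the velocities. The invariant measure is the law of the overall maximum. It is found by optional stopping when the potential is linear and by a reflection argument when it is harmonic. Cutting the reversed path in the middle gives all the lower bounds on the relaxation rate, and a maximal inequality gives the upper bounds. Only single-particle matrices are diagonalized, and every computation is done by hand.
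\end{abstract}

\section{Introduction}

A run-and-tumble particle (RTP) keeps its velocity for a random time before choosing a new one. It therefore keeps pushing against whatever blocks it, and two RTPs that block each other spend a positive fraction of their time in contact~\cite{SEB16}. When crossing is allowed, exact steady states are known for one RTP in a trap~\cite{DKM19,BMR20} and for an attracting pair~\cite{LMS21}.

Hahn~\cite{Hah25} combined attraction and jamming in three models, and obtained their invariant measures together with bounds on their relaxation rates. In that work, the measures come from the Fokker--Planck equation. This requires the spectral analysis of a $6\times6$ matrix through discriminants and resultants, a separate argument at a singular parameter value, and the hypergeometric solution of~\cite{BMR20}. Convergence is proved with couplings, a Lyapunov function and the deviation inequalities of~\cite{Wu00,Lez01}. Optimality rests on Laplace transforms of hitting times and ends with an optimization by computer algebra. The sequel~\cite{Hah25b} locates singularities of invariant densities without computing them.

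The present article derives both main theorems of~\cite{Hah25} from one representation of the process (Lemma~\ref{lem:reversal}). The ingredients have a long history. Writing a reflected process as the maximum of a reversed path goes back to Lindley and Loynes~\cite{Lin52,Loy62} and is a form of Siegmund duality~\cite{Sie76}. Gu\'eneau and Touzo~\cite{GT24} developed this duality for active particles. With a linear potential the model is a Markov-modulated fluid queue, for which time reversal and exponential martingales are standard~\cite{Asm94,Asm95}, as is the factorization of eigenvectors over independent sources~\cite{AMS82,SE91}. In the harmonic case we use Harrison's argument for ruin with compound interest~\cite{Har77}, the Beta law of one trapped RTP (see~\cite{DKM19}) and the splitting into two independent particles of~\cite{SLMS22}. The obstacle to mixing in Section~\ref{sec:optimality} is Hahn's, as is the remark that jamming only reweights the harmonic bulk density. Our contribution is to combine these ideas, with a few elementary estimates, into a complete proof. It uses no result of the papers above.

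After the model and the statements, Section~\ref{sec:invariant} computes the invariant measures, Section~\ref{sec:convergence} bounds the relaxation rates from below and Section~\ref{sec:optimality} bounds them from above.

\subsection{Model}

The velocities of the two particles, in units of $v>0$, are independent Markov chains with generator $Q_1$. For \emph{instantaneous} tumbles they flip between $\pm1$ at rate $\omega$. For \emph{finite} tumbles they jump from $\pm1$ to $0$ at rate $\alpha$, and from $0$ to each of $\pm1$ at rate $\beta/2$. Let $s_1$ be minus the first velocity and $s_2$ the second. By symmetry, $s_1$ and $s_2$ are again independent chains with generator $Q_1$.

The relative velocity $\sigma$ is the unordered pair $\{s_1,s_2\}$, and in formulae it stands for the number $s_1+s_2$. Its state space is $\Sigma=\{2,0,-2\}$ (resp.\ $\Sigma=\{2,1,0_\pm,0_0,-1,-2\}$, with $0_\pm=\{1,-1\}$ and $0_0=\{0,0\}$). Its generator $\Q$ is $Q_1\otimes I+I\otimes Q_1$ acting on symmetric functions of $(s_1,s_2)$, that is
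\[
\Q=\begin{pmatrix}-2\omega&2\omega&0\\ \omega&-2\omega&\omega\\0&2\omega&-2\omega\end{pmatrix},
\qquad\text{resp.}\qquad
\Q=\begin{pmatrix}
-2\alpha&2\alpha&0&0&0&0\\
\beta/2&-\alpha-\beta&\beta/2&\alpha&0&0\\
0&\alpha&-2\alpha&0&\alpha&0\\
0&\beta&0&-2\beta&\beta&0\\
0&0&\beta/2&\alpha&-\alpha-\beta&\beta/2\\
0&0&0&0&2\alpha&-2\alpha
\end{pmatrix}.
\]
The chain $Q_1$ is reversible, hence so is $\Q$, with stationary law
\[
m=\left(\tfrac14,\tfrac12,\tfrac14\right),\qquad\text{resp.}\qquad
m=(\alpha+\beta)^{-2}\left(\tfrac14\beta^2,\alpha\beta,\tfrac12\beta^2,\alpha^2,\alpha\beta,\tfrac14\beta^2\right).
\]
The eigenvalues of $Q_1$ are $0,-2\omega$ (resp.\ $0,-\alpha,-\alpha-\beta$), so the spectral gap of $\Q$ is $\lambda_\Q=2\omega$ (resp.\ $\lambda_\Q=\alpha$).

We write the interaction potential as $V(x)=c|x|+\mu x^2/2$. It is \emph{linear} if $\mu=0$ and $0<c<v$, and \emph{harmonic} if $c=0$ and $\mu>0$.

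\begin{Def}[\cite{Hah25}]
Let $0=T_0<T_1<\cdots$ be the jump times of the right-continuous chain $(\sigma_t)$, and let $\phi^\sigma$ be the flow on $\mathbb R$ of $\dot x=v\sigma-2c-2\mu x$. The distance between the particles is
\[
x(t)=\max\left(0,\phi^{\sigma_{T_n}}_{t-T_n}(x(T_n))\right),\qquad T_n\le t\le T_{n+1}.
\]
We denote by $P_t$ the semigroup of $(x(t),\sigma_t)$ on $E=\mathbb R_+\times\Sigma$.
\end{Def}

As in~\cite{Hah25}, we consider the instantaneous linear, finite linear and instantaneous harmonic processes.

\subsection{Main results}

The next two statements are the main theorems of~\cite[Section 1.2]{Hah25}.

\begin{Thm}\label{thm:invariant}
Each of the three processes has a unique invariant probability, which has the form
\[
\pi=\sum_{\sigma\in\Sigma}\left(d_\sigma\delta_0+\pi_\sigma(x)\,dx\right)\otimes\delta_\sigma .
\]
One has $d_\sigma=0$ if $v\sigma>2c$ and $d_\sigma>0$ otherwise. Thus $d_2$ always vanishes, $d_1$ vanishes exactly when $v>2c$, and all other weights are positive.
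\begin{itemize}
\item[(i)] For the instantaneous linear process, $\pi_\sigma(x)=a_\sigma e^{-\theta_2x}$. All constants are given in Proposition~\ref{prop:IL}.
\item[(ii)] For the finite linear process, $\pi_\sigma(x)=a_\sigma e^{-\theta_2x}$ if $c<v\le2c$, and $\pi_\sigma(x)=a_\sigma e^{-\theta_2x}+\tilde a_\sigma e^{-\theta_3x}$ if $v>2c$. All constants are given in Proposition~\ref{prop:FL}.
\item[(iii)] For the instantaneous harmonic process, the $\pi_\sigma$ are the hypergeometric expressions of Proposition~\ref{prop:IH} and the support of $\pi$ is $[0,v/\mu]\times\Sigma$. The density $\sum_\sigma\pi_\sigma(x)$ tends
\begin{itemize}
\item[$\bullet$] as $x\to0$, to $+\infty$ if $\mu\ge\omega$ and to a positive number if $\mu<\omega$,
\item[$\bullet$] as $x\to v/\mu$, to $+\infty$ if $\mu>\omega$, to a positive number if $\mu=\omega$ and to $0$ if $\mu<\omega$.
\end{itemize}
\end{itemize}
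\end{Thm}

For probabilities $\nu,\tilde\nu$ on $E$ we use the total variation distance and the mixed distance of~\cite{BLMZ12},
\[
\tv{\nu-\tilde\nu}=\inf\PP\big((x,\sigma)\ne(\tilde x,\tilde\sigma)\big),\qquad
\mathcal W_p(\nu,\tilde\nu)=\inf\left\{(\EE|x-\tilde x|^p)^{1/p}+\PP(\sigma\ne\tilde\sigma)\right\},
\]
where the infima run over all couplings of $\nu$ and $\tilde\nu$.

\begin{Thm}\label{thm:rates}
Fix $(x,\sigma)\in E$. Let $\underline\Gamma$ and $\overline\Gamma$ be the lower and upper limits of $-\frac1t\log\tv{\delta_{(x,\sigma)}P_t-\pi}$ as $t\to\infty$, and set $R=c/v$.
\begin{itemize}
\item[(i)] For the instantaneous linear process, $\frac12\omega R^2\le\underline\Gamma\le\overline\Gamma\le4\omega R^2$.
\item[(ii)] For the finite linear process,
\[
\frac16\min\left(\alpha\Big(1+\frac\alpha\beta\Big)R^2,\ \alpha R\right)\le\underline\Gamma\le\overline\Gamma\le4\alpha\Big(1+\frac\alpha\beta\Big)R^2 .
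\]
\item[(iii)] For the instantaneous harmonic process and $p\ge1$,
\[
\varliminf_{t\to\infty}-\frac1t\log\mathcal W_p\left(\delta_{(x,\sigma)}P_t,\pi\right)\ge\min\Big(\mu,\frac\omega p\Big).
\]
\end{itemize}
\end{Thm}

The constant $\frac16$ in (ii) improves on the $\frac{3-\sqrt5}8$ of~\cite{Hah25}. As there, the lower bounds come from estimates valid at all times (Propositions~\ref{prop:TV} and~\ref{prop:W}), although our prefactors are different.

\section{Invariant measures}\label{sec:invariant}

Here we construct an invariant probability and compute it. Its uniqueness is proved at the end of Section~\ref{sec:convergence}.

\subsection{Time reversal}

\begin{Not}
The chain $(\sigma_t)$ is stationary under $\PP$ and starts from $\sigma$ under $\PP_\sigma$. Set
\[
Y_t=\int_0^te^{-2\mu r}(v\sigma_r-2c)\,dr,\qquad M_t=\max_{0\le r\le t}Y_r,\qquad M=\sup_{r\ge0}Y_r .
\]
\end{Not}

The supremum $M$ is almost surely finite. Indeed, $Y_t/t\to-2c$ in the linear case by the ergodic theorem, and $|Y_t|\le v/\mu$ in the harmonic case.

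\begin{Lem}[Time reversal]\label{lem:reversal}\mbox{}
\begin{itemize}
\item[(i)] The measure $\delta_{(x,\sigma)}P_t$ is the law under $\PP(\,\cdot\mid\sigma_t=\sigma)$ of
\[
\widehat X_t=\left(\max\left(M_t,\,Y_t+e^{-2\mu t}x\right),\ \sigma_0\right).
\]
\item[(ii)] The law $\pi$ of $(M,\sigma_0)$ under $\PP$ is invariant. It satisfies $\pi\big((y,\infty)\times\{\sigma\}\big)=m(\sigma)\PP_\sigma(M>y)$ for $y\ge0$.
\item[(iii)] The weight $d_\sigma=m(\sigma)\PP_\sigma(M=0)$ is positive if and only if $v\sigma\le2c$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) Let $x(0)=x$, $I(t)=\int_0^te^{2\mu r}(v\sigma_r-2c)\,dr$ and $D(t)=e^{2\mu t}x(t)-I(t)$. On $[T_n,T_{n+1}]$ the definition of the process reads $D(t)=\max(-I(t),D(T_n))$, and $I$ is monotone. By induction, $D(t)=\max\big(x,\max_{r\le t}(-I(r))\big)$, that is
\[
x(t)=\max\left(e^{-2\mu t}x+e^{-2\mu t}I(t),\ \max_{r\le t}e^{-2\mu t}\big(I(t)-I(r)\big)\right).
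\]
Now $e^{-2\mu t}(I(t)-I(r))$ is $Y_{t-r}$ computed from the reversed path $(\sigma_{t-u})_{0\le u\le t}$. Under $\PP$, reversal preserves the law of the path and exchanges $\sigma_0$ with $\sigma_t$. Conditioning on the initial velocity gives the claim.

(ii) Let $M'$ be $M$ computed from the shifted path $(\sigma_{t+r})_{r\ge0}$. Then
\begin{equation}\label{eq:shift}
M=\max\left(M_t,\,Y_t+e^{-2\mu t}M'\right).
\end{equation}
The pair $(M',\sigma_t)$ has law $\pi$ and, given $\sigma_t$, the variable $M'$ is independent of the path up to time $t$. Conditioning on $(M',\sigma_t)$ and applying (i) yields $\pi=\pi P_t$.

(iii) If $v\sigma>2c$ then $Y$ starts by increasing, so $M>0$. Otherwise let $t>1$. With positive probability, the chain descends from $\sigma$ to $-2$ before time $1$ and stays there until time $t$. In that case $M_t=0$ and $Y_t\le-2v(t-1)e^{-2\mu t}$. By~\eqref{eq:shift}, $M=0$ if moreover $M'\le2v(t-1)$, and this has positive conditional probability when $t$ is large.
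\end{proof}

It remains to compute $\PP_\sigma(M>y)$. For $y\ge0$ let $\tau=\inf\{t\ge0:Y_t>y\}$. A level can only be crossed upwards with a positive slope, so
\begin{equation}\label{eq:crossing}
Y_\tau=y\quad\text{and}\quad v\sigma_\tau>2c\qquad\text{on the event }\{\tau<\infty\}=\{M>y\}.
\end{equation}

\subsection{Instantaneous linear process}

We first set up the martingales that serve both linear processes. Let $\V=\operatorname{diag}(v\sigma-2c)$, and let $A(u)=Q_1+u\operatorname{diag}(s)$ be the tilted generator of one particle. It is self-adjoint for the stationary law of $Q_1$, so it has real eigenvalues $\lambda_1(u)\ge\lambda_2(u)\ge\cdots$.

\begin{Lem}[Exponential martingales]\label{lem:martingale}
Assume that the potential is linear.
\begin{itemize}
\item[(i)] Let $f,\tilde f$ be eigenvectors of $A(v\theta)$ with eigenvalues $\lambda,\tilde\lambda$, and let $L=\lambda+\tilde\lambda-2c\theta$. Then $h=f\otimes\tilde f+\tilde f\otimes f$ is a nonzero function on $\Sigma$ with $(\Q+\theta\V)h=Lh$, and $h(\sigma_t)e^{\theta Y_t-Lt}$ is a martingale.
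\item[(ii)] Suppose that $(\Q+\theta_j\V)h_j=0$ for finitely many $\theta_j>0$, and that $\sum_jh_j(\sigma)=1$ whenever $v\sigma>2c$. Then $\PP_\sigma(M>y)=\sum_jh_j(\sigma)e^{-\theta_jy}$ for all $\sigma\in\Sigma$ and $y\ge0$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) The symmetric product of nonzero vectors is nonzero, and $\Q+\theta\V=A(v\theta)\otimes I+I\otimes A(v\theta)-2c\theta$. The martingale property follows from the Markov property and the Feynman--Kac formula $\EE_\sigma[h(\sigma_t)e^{\theta Y_t}]=e^{t(\Q+\theta\V)}h(\sigma)$.

(ii) For the same reason, $\sum_jh_j(\sigma_t)e^{\theta_j(Y_t-y)}$ is a martingale. It is bounded up to time $\tau$. On $\{\tau<\infty\}$ it equals $1$ at time $\tau$ by~\eqref{eq:crossing}, and on $\{\tau=\infty\}$ it tends to $0$ because $Y_t\to-\infty$. Optional stopping concludes.
\end{proof}

The characteristic polynomial of $A(u)$ is
\begin{equation}\label{eq:char}
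\lambda(\lambda+2\omega)-u^2,\qquad\text{resp.}\qquad\lambda(\lambda+\alpha)(\lambda+\alpha+\beta)-u^2(\lambda+\beta).
\end{equation}
For $u>0$ it has exactly one positive root by Descartes' rule of signs. Hence, for $\lambda,u>0$,
\begin{equation}\label{eq:g}
\lambda=\lambda_1(u)\iff u^2=\lambda g(\lambda),\qquad\text{where } g(\lambda)=\lambda+2\omega,\quad\text{resp.}\quad g(\lambda)=\frac{(\lambda+\alpha)(\lambda+\alpha+\beta)}{\lambda+\beta}.
\end{equation}
By Perron--Frobenius, $\lambda_1(u)$ is simple, hence smooth in $u$, and has a positive eigenvector $f$. Taking $\tilde f=f$ in Lemma~\ref{lem:martingale} gives a positive eigenvector of $\Q+\theta\V$ with eigenvalue
\[
\Lambda(\theta):=2\lambda_1(v\theta)-2c\theta .
\]
By~\eqref{eq:g}, the positive zeros of $\Lambda$ are the positive solutions of $v^2\theta=c\,g(c\theta)$. There is exactly one, which we call $\theta_2$. It is $2c\omega/(v^2-c^2)$ for instantaneous tumbles. For finite tumbles it is the positive root of the quadratic equation
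\begin{equation}\label{eq:theta2}
v^2\theta(\beta+c\theta)=c(\alpha+c\theta)(\alpha+\beta+c\theta),
\end{equation}
whose two roots have opposite signs because $v>c$.

\begin{Prop}[Instantaneous linear process]\label{prop:IL}
With $\rho=\frac{v-c}{v+c}$ and $\theta_2=\frac{2c\omega}{v^2-c^2}$,
\[
\pi_\sigma(x)=m(\sigma)\rho^{1-\sigma/2}\,\theta_2e^{-\theta_2x},\qquad d_\sigma=m(\sigma)\left(1-\rho^{1-\sigma/2}\right).
\]
\end{Prop}

\begin{proof}
The vector $f=(1,\rho)$ satisfies $A(v\theta_2)f=c\theta_2f$. So $h=f\otimes f=(1,\rho,\rho^2)$ lies in the kernel of $\Q+\theta_2\V$, and it equals $1$ at $\sigma=2$, the only state with $v\sigma>2c$. Lemma~\ref{lem:martingale} gives $\PP_\sigma(M>y)=\rho^{1-\sigma/2}e^{-\theta_2y}$.
\end{proof}

\subsection{Finite linear process}

For $\theta>0$, define $h_\theta:\Sigma\to\mathbb R$ by
\begin{align*}
h_\theta(2)&=1, & h_\theta(0_\pm)&=\Big(1+\frac{c\theta}\beta\Big)k, & h_\theta(-1)&=2\Big(1+\frac{c\theta}\alpha\Big)\Big(1+\frac{c\theta}\beta\Big)k-h_\theta(1),\\
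h_\theta(1)&=1-\frac{(v-c)\theta}\alpha, & h_\theta(0_0)&=\Big(1+\frac{c\theta}\alpha\Big)k, & h_\theta(-2)&=\frac{\alpha\,h_\theta(-1)}{\alpha+(v+c)\theta},
\end{align*}
where $k=\dfrac{2\big(\alpha+\beta-(v-2c)\theta\big)h_\theta(1)-\beta}{2\alpha+\beta+3c\theta}$.

\begin{Prop}[Finite linear process]\label{prop:FL}
Let $\theta_2$ be the positive root of~\eqref{eq:theta2}. If $v>2c$, the cubic equation
\begin{equation}\label{eq:theta3}
2v^2\theta^2(\alpha+c\theta)=(\alpha+2c\theta)(\alpha+\beta+2c\theta)(2\alpha+\beta+2c\theta)
\end{equation}
has a unique positive root $\theta_3$, and $\theta_3>\theta_2$. One has
\[
\pi_\sigma(x)=m(\sigma)\sum_jb_jh_{\theta_j}(\sigma)\,\theta_je^{-\theta_jx},\qquad
d_\sigma=m(\sigma)\Big(1-\sum_jb_jh_{\theta_j}(\sigma)\Big),
\]
where
\begin{itemize}
\item[(i)] if $c<v\le2c$, the only index is $j=2$, and $b_2=1$,
\item[(ii)] if $v>2c$, the indices are $j=2,3$, with $b_2=\frac{\theta_3}{\theta_3-\theta_2}$ and $b_3=-\frac{\theta_2}{\theta_3-\theta_2}$.
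\end{itemize}
\end{Prop}

\begin{proof}
For $\theta>0$, every solution of $(\Q+\theta\V)h=0$ equals $h(2)h_\theta$. Indeed, row $2$ gives $h(1)$, rows $0_\pm$ and $0_0$ express $h(0_\pm)$, $h(0_0)$ and $h(-1)$ through one number $k$ as above, row $1$ gives $k$, and row $-2$ gives $h(-2)$. So $h_\theta$ belongs to the kernel whenever the kernel is nontrivial. This is the case for $\theta=\theta_2$, since $\Lambda(\theta_2)=0$.

(i) The only state with $v\sigma>2c$ is $2$, so Lemma~\ref{lem:martingale}~(ii) applies to $h_{\theta_2}$.

(ii) Consider the continuous function $F(\theta)=\lambda_1(v\theta)+\lambda_2(v\theta)-2c\theta$. We have $F(\theta_2)<\Lambda(\theta_2)=0$. Since $A(u)/u\to\operatorname{diag}(1,0,-1)$, we also have $F(\theta)/\theta\to v-2c>0$ as $\theta\to\infty$. Thus $F$ vanishes at some $\theta_3>\theta_2$, and $\Q+\theta_3\V$ has a nontrivial kernel by Lemma~\ref{lem:martingale}~(i).

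The trace of $A(u)$ is $-2\alpha-\beta$, so $\lambda_3(v\theta_3)=-(2\alpha+\beta+2c\theta_3)$. Inserting this root into~\eqref{eq:char} gives~\eqref{eq:theta3}, which has only one positive root by Descartes' rule.

Finally, $b_2+b_3=1$ and $b_2\theta_2+b_3\theta_3=0$. Hence $b_2h_{\theta_2}+b_3h_{\theta_3}$ equals $1$ at $\sigma=2$ and at $\sigma=1$, the two states with $v\sigma>2c$, and Lemma~\ref{lem:martingale}~(ii) applies.
\end{proof}

\begin{Rem}
In the notation of~\cite{Hah25}, $\zeta_j=-\theta_j$, equations~\eqref{eq:theta2} and~\eqref{eq:theta3} read $P_j(-\theta)=0$, and the vector $\mathrm a(\zeta_j)$ is proportional to $m\,h_{\theta_j}$.
\end{Rem}

\subsection{Instantaneous harmonic process}

Write $\Be$ for the Beta function. For $p,q>0$ and $0<\xi<1$, set $z=\big(\frac{1-\xi}{1+\xi}\big)^2$ and
\begin{equation}\label{eq:J}
J_{p,q}(\xi)=\Big(\frac{1+\xi}2\Big)^{2p-2}\Big(\frac{1-\xi}2\Big)^{2q-1}\int_{-1}^1(1-zw^2)^{p-1}(1-w^2)^{q-1}\,dw .
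\end{equation}
By Euler's integral formula in the variable $w^2$, the integral equals $\Be(\frac12,q)\,{}_2F_1\big(1-p,\frac12;q+\frac12;z\big)$.

\begin{Prop}[Instantaneous harmonic process]\label{prop:IH}
Let
\[
\gamma=\frac\omega{2\mu},\qquad\kappa=\frac12+\frac{2\,\Be(2\gamma,2\gamma)}{\gamma\,\Be(\gamma,\gamma)^2},\qquad K=\frac{\mu}{v\kappa\,\Be(\gamma,\gamma)^2}.
\]
Then $d_2=0$ and $d_0=d_{-2}=\frac{2\kappa-1}{4\kappa}$. The densities $\pi_\sigma$ vanish for $x>v/\mu$. For $\xi=\mu x/v\in(0,1)$ they are positive and given by
\[
\pi_2(x)=KJ_{\gamma+1,\gamma}(\xi),\qquad\pi_{-2}(x)=KJ_{\gamma,\gamma+1}(\xi),\qquad(\pi_2+\pi_0+\pi_{-2})(x)=KJ_{\gamma,\gamma}(\xi).
\]
\end{Prop}

\begin{proof}
\emph{Reflection.} The limit $Y_\infty$ exists. On $\{M>y\}$ we have $\sigma_\tau=2$ by~\eqref{eq:crossing}. By the strong Markov property, $Y_\infty=y+e^{-2\mu\tau}Y'_\infty$ on this event, where $Y'$ is an independent copy of $Y$ started from the velocity $2$. Since $Y_\infty>y$ implies $M>y$,
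\begin{equation}\label{eq:reflection}
\PP_\sigma(M>y)=\frac{\PP_\sigma(Y_\infty>y)}{\PP_2(Y_\infty>0)},\qquad y\ge0 .
\end{equation}

\emph{Law of $Y_\infty$.} We have $Y_\infty=\frac v\mu(B_1+B_2-1)$ with independent variables
\[
B_i=\mu\int_0^\infty e^{-2\mu r}(1+s_i(r))\,dr\in[0,1].
\]
Let $B^\pm$ have the law of $B_i$ given $s_i(0)=\pm1$. By symmetry, $B^+$ has the law of $1-B^-$. Decomposing at the first flip time $T$ shows that $B^-$ has the law of $e^{-2\mu T}B^+$ with independent factors. Hence
\[
\EE[(B^-)^n]=\frac\gamma{\gamma+n}\,\EE[(1-B^-)^n],\qquad n\ge1 .
\]
These relations determine the moments recursively, and the $\mathrm{Beta}(\gamma,\gamma+1)$ law satisfies them. So $B^-$ and $B^+$ have densities $2(1-t)\psi(t)$ and $2t\psi(t)$, where $\psi(t)=[t(1-t)]^{\gamma-1}/\Be(\gamma,\gamma)$.

\emph{Weights.} The distribution functions $F_\pm$ of $B^\pm$ satisfy $F_-(t)-F_+(t)=\frac2\gamma\,t(1-t)\psi(t)$, as one sees by differentiating. Therefore
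\[
\PP_2(Y_\infty>0)=\int F_-\,dF_+=\frac12+\frac4\gamma\int_0^1t^2(1-t)\psi(t)^2\,dt=\kappa .
\]
By symmetry, $\PP_0(Y_\infty>0)=\frac12$ and $\PP_{-2}(Y_\infty>0)=1-\kappa$. Equation~\eqref{eq:reflection} at $y=0$ now gives the $d_\sigma$.

\emph{Densities.} By~\eqref{eq:reflection}, $\pi_\sigma(x)\,dx=\kappa^{-1}\PP(Y_\infty\in dx,\sigma_0=\sigma)$ on $x>0$. Under $\PP$, the $B_i$ have density $\psi$ and $\PP(s_i(0)=1\mid B_i)=B_i$. Given $(B_1,B_2)$, all three values of $\sigma_0$ thus have positive probability, namely $B_1B_2$ for $\sigma_0=2$ and $(1-B_1)(1-B_2)$ for $\sigma_0=-2$. Parametrize the segment $B_1+B_2-1=\xi$ by $B_{1,2}=\frac12\big(1+\xi\pm(1-\xi)w\big)$, $|w|<1$. Then
\[
B_1B_2=\Big(\frac{1+\xi}2\Big)^2(1-zw^2),\qquad(1-B_1)(1-B_2)=\Big(\frac{1-\xi}2\Big)^2(1-w^2),\qquad dB_1=\frac{1-\xi}2\,dw,
\]
and the convolution integrals are exactly those of~\eqref{eq:J}.
\end{proof}

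The limits in Theorem~\ref{thm:invariant}~(iii) can be read from~\eqref{eq:J}. As $\xi\to1$, $J_{\gamma,\gamma}(\xi)$ is equivalent to a positive multiple of $(1-\xi)^{2\gamma-1}$. As $\xi\to0$, it tends by monotone convergence to a positive multiple of $\int_{-1}^1(1-w^2)^{2\gamma-2}dw$, which is finite if and only if $2\gamma>1$. Since $2\gamma=\omega/\mu$, this proves Theorem~\ref{thm:invariant} apart from uniqueness.

\begin{Rem}
The expressions in~\cite{Hah25} for this measure look different. There, the mass at $x=0$ is written with ${}_3F_2$ functions. Here it is $1-\frac1{2\kappa}$. For $\omega=\mu$ we recover the value $8/(8+\pi^2)$ of~\cite{Hah25}.
\end{Rem}

\section{Convergence towards the invariant measure}\label{sec:convergence}

Fix $(x,\sigma)\in E$ and $0\le t_0\le t$. By Lemma~\ref{lem:reversal}, we must compare $\widehat X_t$ under $\PP(\,\cdot\mid\sigma_t=\sigma)$ with $(M,\sigma_0)$ under $\PP$. Both are close to $Z=(M_{t_0},\sigma_0)$, and the conditioning has little effect on $Z$.

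\begin{Lem}[Effect of the conditioning]\label{lem:forget}
The laws of $Z$ under $\PP$ and under $\PP(\,\cdot\mid\sigma_t=\sigma)$ are at total variation distance at most
\[
\varepsilon:=m(\sigma)^{-1/2}e^{-\lambda_\Q(t-t_0)} .
\]
\end{Lem}

\begin{proof}
On paths up to time $t_0$, the conditioned law has density $\varphi(\sigma_{t_0})$ with respect to $\PP$, where $\varphi=e^{(t-t_0)\Q}1_{\{\sigma\}}/m(\sigma)$. The distance is at most $\|\varphi-1\|_{L^2(m)}$, which is at most $\varepsilon$ because $\Q$ is self-adjoint in $L^2(m)$ with gap $\lambda_\Q$.
\end{proof}

\subsection{Instantaneous and finite linear process}

For $\theta>0$, let $h$ be the positive eigenvector of $\Q+\theta\V$ with eigenvalue $\Lambda(\theta)$, and set $C_\theta=\max h/\min h$. Doob's maximal inequality for the positive martingale $h(\sigma_r)e^{\theta Y_r-\Lambda(\theta)r}$ shows that, for every $y\in\mathbb R$ and every interval $U\subset\mathbb R_+$,
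\begin{equation}\label{eq:doob}
\PP(Y_r>y\text{ for some }r\in U)\le C_\theta\,e^{-\theta y}\sup_{r\in U}e^{\Lambda(\theta)r}.
\end{equation}

\begin{Prop}[Total variation bound]\label{prop:TV}
If $\theta>0$ and $\Lambda(\theta)<0$, then
\[
\tv{\delta_{(x,\sigma)}P_t-\pi}\le\frac{2C_\theta}{m(\sigma)}\,e^{\theta x+\Lambda(\theta)t_0}+\varepsilon .
\]
\end{Prop}

\begin{proof}
Let $G$ be the event that $Y_r>-x$ for some $r\ge t_0$. Outside $G$ we have $Y_r+x\le0\le M_{t_0}$ for all $r\ge t_0$, so $\widehat X_t=Z=(M,\sigma_0)$. The distance is therefore at most $\PP(G\mid\sigma_t=\sigma)+\varepsilon+\PP(G)\le2\PP(G)/m(\sigma)+\varepsilon$. Now apply~\eqref{eq:doob} with $U=[t_0,\infty)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:rates} (i) and (ii)]
Taking $t_0=t/2$ gives $\underline\Gamma\ge\frac12\min(-\Lambda(\theta),\lambda_\Q)$. For $\lambda>0$ choose $\theta=\sqrt{\lambda g(\lambda)}/v$. By~\eqref{eq:g},
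\[
-\Lambda(\theta)=2R\sqrt{\lambda g(\lambda)}-2\lambda .
\]
For instantaneous tumbles, take $\lambda=\omega R^2/2$. Since $g\ge2\omega$, we get $-\Lambda(\theta)\ge\omega R^2$. As $\lambda_\Q\ge\omega R^2$, it follows that $\underline\Gamma\ge\omega R^2/2$.

For finite tumbles, $g(0)=\alpha(1+\alpha/\beta)$, and we take $\lambda=\frac13\min(g(0)R^2,\alpha R)$. Then
\[
\frac\lambda{R^2g(\lambda)}\le\frac{\lambda(\beta+\lambda)}{R^2\alpha(\alpha+\beta)}\le\frac\lambda{R^2g(0)}+\frac{\lambda^2}{R^2\alpha^2}\le\frac13+\frac19=\frac49 .
\]
Hence $R\sqrt{\lambda g(\lambda)}\ge\frac32\lambda$ and $-\Lambda(\theta)\ge\lambda$. As $\lambda_\Q=\alpha\ge\lambda$, it follows that $\underline\Gamma\ge\lambda/2$.
\end{proof}

\subsection{Instantaneous harmonic process}

\begin{Prop}[Wasserstein bound]\label{prop:W}
For $p\ge1$,
\[
\mathcal W_p\left(\delta_{(x,\sigma)}P_t,\pi\right)\le\Big(x+\frac{2v}\mu\Big)e^{-2\mu t_0}+\frac v\mu\,\varepsilon^{1/p}+\varepsilon .
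\]
\end{Prop}

\begin{proof}
We have $|Y_r-Y_{t_0}|\le\frac v\mu e^{-2\mu t_0}$ for all $r\ge t_0$. So $\widehat X_t$ and $(M,\sigma_0)$ differ from $Z$ only in the first coordinate, by at most $(x+\frac v\mu)e^{-2\mu t_0}$ and $\frac v\mu e^{-2\mu t_0}$ respectively. Since $0\le M_{t_0}\le v/\mu$, a maximal coupling of the two laws of $Z$ in Lemma~\ref{lem:forget} costs at most $\frac v\mu\varepsilon^{1/p}+\varepsilon$. The triangle inequality concludes.
\end{proof}

For $t_0=t/2$ the bound is $O(e^{-\mu t}+e^{-\omega t/p})$, which proves Theorem~\ref{thm:rates}~(iii).

In all three models, $\delta_{(x,\sigma)}P_t$ thus converges weakly to $\pi$ for every $(x,\sigma)$. If $\nu$ is an invariant probability and $f$ is bounded and continuous, then $\nu(f)=\nu(P_tf)\to\pi(f)$ by dominated convergence. Hence $\nu=\pi$, and the proof of Theorem~\ref{thm:invariant} is complete.

\section{Optimality of the convergence rate}\label{sec:optimality}

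Following~\cite{Hah25}, we compare the masses that $\pi$ and $\delta_{(x,\sigma)}P_t$ give to distances of order $t$. One argument covers both linear processes.

\begin{Prop}[Upper bound on the rate]\label{prop:upper}
For both linear processes, $\overline\Gamma\le\theta_2\Lambda'(\theta_2)$.
\end{Prop}

\begin{proof}
Let $H_y=(y,\infty)\times\Sigma$ for $y\ge0$. Propositions~\ref{prop:IL} and~\ref{prop:FL} give $\PP_2(M>y)\ge e^{-\theta_2y}$. (When there are two exponentials, use $b_2+b_3=1$, $b_3<0$ and $\theta_3>\theta_2$.) Therefore
\[
\pi(H_y)\ge m(2)\,e^{-\theta_2y}.
\]
The function $\Lambda$ is positive on $(\theta_2,\infty)$, because it has no zero there and $\Lambda(\theta)/\theta\to2(v-c)$ as $\theta\to\infty$. For $\theta>\theta_2$, Lemma~\ref{lem:reversal}~(i) and~\eqref{eq:doob} with $U=[0,t]$ give
\[
\delta_{(x,\sigma)}P_t(H_y)\le\frac{\PP(M_t>y-x)}{m(\sigma)}\le\frac{C_\theta\,e^{\theta x}}{m(\sigma)}\,e^{\Lambda(\theta)t-\theta y}.
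\]
Given $\ell>\Lambda'(\theta_2)\ge0$, choose $\theta>\theta_2$ with $\Lambda(\theta)<\ell(\theta-\theta_2)$ and set $y=\ell t$. The last bound is then $o(e^{-\theta_2\ell t})$. So $\tv{\delta_{(x,\sigma)}P_t-\pi}\ge\frac12m(2)e^{-\theta_2\ell t}$ for all large $t$, and $\overline\Gamma\le\theta_2\ell$.
\end{proof}

It remains to estimate $\theta_2\Lambda'(\theta_2)$. Put $u=v\theta_2$, $\lambda=\lambda_1(u)=c\theta_2$ and $\eta=\lambda g'(\lambda)/g(\lambda)$. The identity $u^2=\lambda g(\lambda)$ gives $\lambda=R^2g(\lambda)$, and logarithmic differentiation of~\eqref{eq:g} gives $u\lambda_1'(u)=2\lambda/(1+\eta)$. Hence
\begin{equation}\label{eq:slope}
\theta_2\Lambda'(\theta_2)=2u\lambda_1'(u)-2\lambda=2R^2g(\lambda)\,\frac{1-\eta}{1+\eta}.
\end{equation}

\subsection{Instantaneous linear process}

Here $\eta\ge0$ and $g(\lambda)(1-\eta)=2\omega$, so~\eqref{eq:slope} is at most $4\omega R^2$. This completes the proof of Theorem~\ref{thm:rates}~(i).

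\subsection{Finite linear process}

Set $p=\frac\alpha{\alpha+\lambda}$, $q=\frac\beta{\beta+\lambda}$ and $r=\frac{\alpha+\beta}{\alpha+\beta+\lambda}$. These numbers lie in $(0,1)$ and satisfy $q\le r\le p+q$. In terms of them,
\[
g(\lambda)=g(0)\,\frac q{pr},\qquad\eta=1-p+q-r .
\]
Thus $1-\eta=p+r-q\le2p$. Moreover $1+\eta\ge q/r$, because
\[
r(1+\eta)-q=r(1-p)+(r-q)(1-r)\ge0 .
\]
Consequently~\eqref{eq:slope} is at most
\[
2R^2g(0)\cdot\frac q{pr}\cdot2p\cdot\frac rq=4g(0)R^2=4\alpha\Big(1+\frac\alpha\beta\Big)R^2 .
\]
This completes the proof of Theorem~\ref{thm:rates}~(ii).

\end{document}
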